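\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\lmulset}{\{\!\!\{}
\newcommand{\rmulset}{\}\!\!\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\GL}{GL}

\title{A Short Proof that Groups with Equal Profiles\\ Can Have Weisfeiler-Leman Dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brachter and Schweitzer showed that non-isomorphic groups of order~$n$, exponent~$p$ and class~2 can have bounded Weisfeiler-Leman dimension while agreeing in their $\Theta(\sqrt{\log n})$-profiles and conjugacy class sizes and having commuting graphs that are hard to tell apart. Their proof encodes Cai-F\"urer-Immerman graphs into groups and analyzes a pebble game.

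We give a short proof whose only external ingredient is the normal form of an alternating matrix. It uses groups of the kind introduced by Glauberman and Grabowski, which are determined by their order and the rank of one matrix. Small subgroups are blind to this rank, whereas the 3-dimensional Weisfeiler-Leman algorithm recovers it by counting products of commutators. We obtain the same dimension bound as the original proof, and the commuting graphs are even isomorphic.
\end{abstract}

\section{Introduction}

How much of a finite group can be read off from its small subgroups? The \emph{$k$-profile} of a group is the multiset of isomorphism types of its subgroups with at most~$k$ generators. Answering a question of Gowers, Glauberman and Grabowski~\cite{GG} showed that it does not determine groups of order~$n$ even when $k$ has order of magnitude $\sqrt{\log n}$. Wilson~\cite{Wilson} later reached order of magnitude $\log n$.

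The Weisfeiler-Leman (WL) algorithm for groups, introduced by Brachter and Schweitzer~\cite{BS}, also starts from the subgroups generated by $k$-tuples, but it goes on to record how the tuples overlap. Their main theorem~\cite[Theorem~1.1]{BS} shows that this makes a large difference. For infinitely many~$n$ it provides non-isomorphic groups of order~$n$, exponent~$p$, class~2 and bounded WL-dimension that have equal $\Theta(\sqrt{\log n})$-profiles, equal conjugacy class sizes, and commuting graphs that $\mathcal{O}(\sqrt{\log n})$-dimensional WL for graphs cannot distinguish.

The proof in~\cite{BS} applies Mekler's construction~\cite{Mekler} to the CFI-graphs~\cite{CFI}. It describes the centralizers of the resulting groups in order to recover the graph, matches subgroups by moving the CFI-twist to a suitable edge, and bounds the dimension by a strategy in a pebble game.

\textbf{Contribution.} We prove the theorem without any of these steps, in the following slightly stronger form.

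\begin{thm}\label{thm:main}
Let $p$ be an odd prime, let $d\geq 6$ be even and set $n:=p^{d(d+1)/2-1}$. There are two non-isomorphic groups of order~$n$, each of Weisfeiler-Leman dimension~$3$, which
\begin{itemize}
\item have the same $k$-profile for every $k\leq d-3$,
\item have isomorphic commuting graphs,
\item have exponent~$p$ and nilpotency class~$2$, and
\item have the same multiset of conjugacy class sizes.
\end{itemize}
\end{thm}

Here $d=\lfloor\sqrt{2\log_p n}\rfloor$, so $d-3\in\Theta(\sqrt{\log n})$ for fixed~$p$. Isomorphic graphs are not distinguished in any dimension. Thus Theorem~\ref{thm:main} contains the theorem of Brachter and Schweitzer. We measure the dimension in Version~II of the algorithm, as their proof does.

The idea is to take the free $d$-generator group of exponent~$p$ and class~2 and impose the single relation
\[
	[x_1,x_2][x_3,x_4]\cdots[x_{2r-1},x_{2r}]=1.
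\]
Subgroups with fewer than $2r$ generators do not notice the relation, which accounts for the profiles, the commuting graphs and the class sizes. On the other hand, $r$ is the least number of commutators for which there are more ways of multiplying to~$1$ than the free group explains, and 3-WL can count these ways. Finally, a group of exponent~$p$ and class~2 with the right order and the right number of generators has room for only one relation. This is why 3-WL separates our groups from \emph{all} other groups.

\subsection{Further related work}

The construction, and the reason why it gives equal profiles, are due to Glauberman and Grabowski~\cite{GG}. We reprove what we need in a few lines. Our contribution is to show that these older examples already have all the other properties in Theorem~\ref{thm:main}, above all bounded WL-dimension. That such quotients of the free group have very small centralizers is also known, see for instance Naik~\cite{Naik}. The passage between groups and alternating maps goes back to Baer~\cite{Baer}.

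The numbers of solutions of $[x_1,y_1]\cdots[x_j,y_j]=1$ are classical invariants, related to character degrees by the formula of Frobenius and Mednykh, which we do not need. We compute them by summing out one variable at a time. This is the standard reason why WL counts homomorphisms from graphs of small treewidth~\cite{Dvorak,DGR}. That 3-WL detects the commutator subgroup was shown in~\cite{BS2}, and here it follows from the same count.

Collins and Levet~\cite{CL} revisited the groups of~\cite{BS} and studied count-free WL on them, keeping the CFI-construction. That construction has merits of its own, since it is part of a general encoding of graphs into groups. We do not reprove the statements of~\cite{BS} about that encoding.

\section{Preliminaries and notation}

\paragraph{Groups.} All groups are finite. We write $[x,y]:=xyx^{-1}y^{-1}$ and denote the commutator subgroup of~$G$ by~$G'$. A group has class at most~2 if it satisfies the identity $[[x,y],z]=1$. In that case commutators are central and multiplicative in each argument. The \emph{commuting graph} of~$G$ has vertex set~$G$ and joins distinct elements that commute. For $j\geq 1$ and $z\in G$ we set
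\[
	c_j^G(z):=\bigl|\{(x_1,y_1,\dots,x_j,y_j)\in G^{2j}\mid [x_1,y_1]\cdots[x_j,y_j]=z\}\bigr|.
\]

\paragraph{Alternating matrices.} Fix $p$, $d$ and $n$ as in Theorem~\ref{thm:main}. Let $V:=\F_p^d$ with standard basis $e_1,\dots,e_d$, and let $\Lambda$ be the space of $d\times d$ matrices~$X$ over~$\F_p$ with $X^T=-X$. For $u,v\in V$ put $u\wedge v:=uv^T-vu^T$. The matrices $e_i\wedge e_j$ with $i<j$ form a basis of~$\Lambda$. Hence every alternating bilinear map on~$V$ has the form $(u,v)\mapsto\beta(u\wedge v)$ for a linear map~$\beta$ on~$\Lambda$. Note that $g(u\wedge v)g^T=gu\wedge gv$ for $g\in\GL(V)$.

We use the textbook normal form~\cite[Chapter~XV, \S8]{Lang}: every $X\in\Lambda$ has even rank, and if the rank is~$2r$ then
\[
	X=g\,(e_1\wedge e_2+\dots+e_{2r-1}\wedge e_{2r})\,g^T\quad\text{for some }g\in\GL(V).
\]
Since $u\wedge v$ has rank at most~2, it follows that a matrix in~$\Lambda$ of rank~$2r$ is a sum of $r$, but not of fewer, matrices of the form $u\wedge v$.

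\subsection{The WL-algorithm for groups}

We recall Version~II of the algorithm from~\cite{BS}. Let $k\geq 2$. To compare groups $G$ and~$H$, the algorithm $k$-WL colors the disjoint union $G^k\sqcup H^k$. Tuples $\bar g$ and $\bar h$ receive the same initial color~$\chi_0$ if and only if $g_i\mapsto h_i$ extends to an isomorphism $\langle g_1,\dots,g_k\rangle\to\langle h_1,\dots,h_k\rangle$. The coloring is refined by
\[
	\chi_{i+1}(\bar g):=\Bigl(\chi_i(\bar g),\ \lmulset\bigl(\chi_i(\bar g_{1\leftarrow t}),\dots,\chi_i(\bar g_{k\leftarrow t})\bigr)\rmulset_t\Bigr).
\]
The multiset ranges over all~$t$ in the group that $\bar g$ comes from, and $\bar g_{\ell\leftarrow t}$ is $\bar g$ with its $\ell$-th entry replaced by~$t$. Eventually the partition into color classes stops changing, and we call the resulting coloring~$\chi$ \emph{stable}.

We say that $k$-WL \emph{distinguishes} $G$ and~$H$ if some class of~$\chi$ contains different numbers of tuples from $G^k$ and from~$H^k$. It \emph{identifies}~$G$ if it distinguishes $G$ from every group not isomorphic to~$G$. The least such~$k$ is the \emph{WL-dimension} of~$G$.

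\section{Groups with a single commutator relation}

Let $W$ be an $\F_p$-space of dimension $\binom d2-1=\dim\Lambda-1$. Throughout, $\beta$ and~$\gamma$ denote surjective linear maps $\Lambda\to W$, so their kernels are lines.

\begin{dfn}
The map~$\beta$ has \emph{type}~$r$ if the non-zero matrices in $\ker\beta$ have rank~$2r$. The group $G_\beta$ is the set $V\times W$ with the product
\[
	(u,a)(v,b):=\bigl(u+v,\ a+b+\tfrac12\beta(u\wedge v)\bigr).
\]
\end{dfn}

Every line in~$\Lambda$ is the kernel of some~$\beta$, so all types $1\leq r\leq d/2$ occur. The product is associative by bilinearity, and for $t\in\mathbb{Z}$ we have
\begin{equation}\label{eq:comm}
	(u,a)^t=(tu,ta)\qquad\text{and}\qquad[(u,a),(v,b)]=(0,\beta(u\wedge v)).
\end{equation}
Thus $G_\beta$ has order~$n$, exponent~$p$ and class~2, and $G_\beta'=0\times W$. There are no other groups with these parameters.

\begin{lem}[Baer's correspondence]\label{lem:baer}
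If $H$ has order~$n$, exponent~$p$ and class at most~$2$, and $|H'|=|W|$, then $H\cong G_\beta$ for some~$\beta$.
\end{lem}
\begin{proof}
Define $x+y:=xy[x,y]^{-1/2}$, reading exponents modulo~$p$. This operation is commutative because $xy=[x,y]yx$. It is associative because both bracketings of $x+y+z$ equal $xyz([x,y][x,z][y,z])^{-1/2}$. On commuting elements it agrees with the product. So $(H,+)$ is an $\F_p$-space with subspace~$H'$, the commutator is alternating and bilinear on it, and
\[
	xy=x+y+\tfrac12[x,y].
\]
Identify $H'$ with~$W$ and a complement of it with~$V$. As $W$ is central, there is a linear map $\beta\colon\Lambda\to W$ with $[u+a,v+b]=\beta(u\wedge v)$ for all $u,v\in V$ and $a,b\in W$. It is surjective since commutators generate~$H'$. The displayed formula is now the product of~$G_\beta$.
\end{proof}

\begin{lem}\label{lem:type}
The following are equivalent.
\begin{enumerate}
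\item The maps $\beta$ and $\gamma$ have the same type.
\item $G_\beta\cong G_\gamma$.
\item $c_j^{G_\beta}(1)=c_j^{G_\gamma}(1)$ for all $j\geq 1$.
\end{enumerate}
\end{lem}
\begin{proof}
$(1\Rightarrow 2)$ By the normal form there is $g\in\GL(V)$ such that $X\mapsto gXg^T$ maps $\ker\beta$ onto $\ker\gamma$. Then $\beta$ and $X\mapsto\gamma(gXg^T)$ are surjections with the same kernel, so $\gamma(gXg^T)=A\beta(X)$ for some $A\in\GL(W)$ and all~$X$. Hence $(u,a)\mapsto(gu,Aa)$ is an isomorphism.

$(2\Rightarrow 3)$ This is clear.

$(3\Rightarrow 1)$ By~\eqref{eq:comm}, the number $c_j^{G_\beta}(1)$ is $|W|^{2j}$ times the number of tuples in $V^{2j}$ with
\[
	u_1\wedge v_1+\dots+u_j\wedge v_j\in\ker\beta,
\]
and likewise for~$\gamma$. Suppose $\beta$ has type~$r$ and $\gamma$ has larger type, and take $j=r$. Tuples with sum~$0$ count for both maps. No other tuple counts for~$\gamma$, since the sum has rank at most~$2r$. At least one other tuple counts for~$\beta$, by the normal form. So $c_r^{G_\beta}(1)>c_r^{G_\gamma}(1)$.
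\end{proof}

\section{Comparing profiles and commuting graphs}

Next we show that the type is invisible in small subgroups.

\begin{lem}\label{lem:profiles}
If $\beta$ and $\gamma$ have types $r$ and $s$, and $k<2\min(r,s)$, then $G_\beta$ and $G_\gamma$ have the same $k$-profile.
\end{lem}
\begin{proof}
In either group the projection to~$V$ is a homomorphism, so it maps a $k$-generated subgroup onto a subspace~$U$ of dimension at most~$k$. Fix such a~$U$. It suffices to match the $k$-generated subgroups with image~$U$, all of which lie in the subgroup $U\times W$.

Let $\Lambda_U$ be the span of all $u\wedge v$ with $u,v\in U$. A matrix in~$\Lambda_U$ has all its columns in~$U$ and therefore has rank at most~$k$. So $\beta$ and $\gamma$ are both injective on~$\Lambda_U$, and there is $A\in\GL(W)$ with $A\beta=\gamma$ on~$\Lambda_U$. Then $(u,a)\mapsto(u,Aa)$ is an isomorphism from $U\times W\leq G_\beta$ to $U\times W\leq G_\gamma$. It commutes with the projection, so it gives the required bijection.
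\end{proof}

\begin{lem}\label{lem:commuting}
If $\beta$ and $\gamma$ have type at least~$2$, then $G_\beta$ and $G_\gamma$ have the same commuting graph and the same multiset of conjugacy class sizes.
\end{lem}
\begin{proof}
Since $u\wedge v$ has rank at most~2, it lies in $\ker\beta$ or $\ker\gamma$ only if it is zero. By~\eqref{eq:comm}, in both groups $(u,a)$ and $(v,b)$ commute exactly when $u\wedge v=0$. In particular, every element has the same centralizer in both groups, and thus a conjugacy class of the same size.
\end{proof}

\section{The Weisfeiler-Leman dimension of the groups is 3}

It remains to determine the dimension.

\begin{thm}\label{thm:dimension}
Every group $G_\beta$ is identified by $3$-WL. If $\beta$ has type at least~$2$, then $G_\beta$ is not identified by $2$-WL.
\end{thm}

The upper bound rests on one observation about arbitrary groups, which we derive directly from the definition of the algorithm.

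\begin{lem}\label{lem:visible}
If $3$-WL does not distinguish $G$ and~$H$, then
\begin{enumerate}
\item $|G|=|H|$, and $G$ and $H$ satisfy the same identities in three variables,
\item $c_j^G(1)=c_j^H(1)$ for all $j\geq 1$, and
\item $|G'|=|H'|$.
\end{enumerate}
\end{lem}
\begin{proof}
Call an integer-valued function $f(x,y,z)$ on $G^3\sqcup H^3$ \emph{visible} if it is constant on the classes of the stable coloring~$\chi$. By assumption, a visible function has the same sum over~$G^3$ as over~$H^3$. Write $\ind(P)$ for the indicator of a condition~$P$. We have three ways of producing visible functions.
\begin{itemize}
\item[(a)] For every word~$w$, the function $\ind(w(x,y,z)=1)$ is visible, because $\chi$ refines~$\chi_0$.
\item[(b)] If $f$ and $f'$ are visible, then so are $ff'$ and $\ind(f>0)$.
\item[(c)] If $f$ is visible, then so is $(x,y,z)\mapsto\sum_t f(t,y,z)$, and likewise for the other two positions. Indeed, by stability $\chi(x,y,z)$ determines the multiset of the colors $\chi(t,y,z)$.
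\end{itemize}
Summing the constant function~$1$ and the functions in~(a) proves the first claim.

Write $c_j$ for $c_j^G$ on~$G$ and for $c_j^H$ on~$H$. In each group we have
\begin{equation}\label{eq:recursion}
	c_1(z)=\sum_{x,y}\ind([x,y]=z)\qquad\text{and}\qquad
	c_{j+1}(z)=\sum_{x,y}\ind(xy=z)\,c_j(x)\,c_1(y),
\end{equation}
and the same holds with the three variables permuted. By (a)--(c) and induction on~$j$, each of $c_j(x)$, $c_j(y)$ and $c_j(z)$ is a visible function of $(x,y,z)$.

The visible function $\ind(z=1)\,c_j(z)$ has sums $|G|^2c_j^G(1)$ and $|H|^2c_j^H(1)$, which proves the second claim. For the third, choose $j$ so large that every element of $G'$ and of~$H'$ is a product of $j$ commutators, trivial ones allowed. Then the visible function $\ind(c_j(z)>0)$ has sums $|G|^2|G'|$ and $|H|^2|H'|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Let $H$ be any group that 3-WL does not distinguish from~$G_\beta$. By Lemma~\ref{lem:visible}, it has order~$n$, satisfies $x^p=1$ and $[[x,y],z]=1$, and has $|H'|=|W|$. So $H\cong G_\gamma$ for some~$\gamma$ by Lemma~\ref{lem:baer}. Lemma~\ref{lem:visible} also gives $c_j^{G_\beta}(1)=c_j^{G_\gamma}(1)$ for all~$j$. Hence $H\cong G_\beta$ by Lemma~\ref{lem:type}.

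For the lower bound, let $\beta$ have type at least~2. As $d\geq 6$, there is a map~$\gamma$ of a different type that is also at least~2, and $G_\gamma\not\cong G_\beta$ by Lemma~\ref{lem:type}. Consider $x=(u,a)$ and $y=(v,b)$ in either group. If $u\wedge v=0$, they generate their linear span in $V\times W$, with addition as the group operation. Otherwise they do not commute, so they are free generators of the Heisenberg group of order~$p^3$. Thus each pair $(x,y)$ has the same initial color in both groups. By induction it has the same color in every round, and 2-WL does not distinguish the groups.
\end{proof}

\textit{Remark:} The lower bound uses that the initial coloring of 2-WL sees only equations in two variables. It does not carry over to three-variable counting logic with arbitrary equations as atoms, in which~\eqref{eq:recursion} can be expressed.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
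Choose $\beta$ of type $d/2-1\geq 2$ and $\gamma$ of type $d/2$. By~\eqref{eq:comm}, the groups $G_\beta$ and $G_\gamma$ of order~$n$ have exponent~$p$ and class~2. They are non-isomorphic by Lemma~\ref{lem:type} and have WL-dimension~3 by Theorem~\ref{thm:dimension}. Lemma~\ref{lem:profiles} gives equal $k$-profiles for $k<d-2$, and Lemma~\ref{lem:commuting} gives the statements on commuting graphs and conjugacy classes.
\end{proof}

\section{Conclusion}

The gap between subgroup profiles and the WL-algorithm already appears in groups with a single commutator relation. The relation involves many generators, which hides it from small subgroups, but it can be evaluated one commutator at a time, which exposes it to 3-WL. The argument applies to all types at once, so the types $r>d/4$ give $\Theta(\sqrt{\log n})$ pairwise non-isomorphic groups with a common commuting graph and a common $d/2$-profile, each of dimension~3.

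The square root in the theorem comes from the commutator subgroup, whose dimension is quadratic in the number of generators. Reaching $\Theta(\log n)$-profiles, as in~\cite{Wilson}, while keeping the other properties would therefore require different groups.

\end{document}
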